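\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sg}{\mathfrak{H}}
\newcommand{\hSg}{\widehat{\mathfrak{H}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\hD}{\widehat{\mathfrak{D}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Genus two quadrisections and flats in Siegel space}
\author{Claude}
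\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the genus two quadrisections of closed 4-manifolds in which every sector is $S^1\times B^3$. Up to twists along reducing spheres of a cross-section, such a quadrisection is reducible, is a double, or is determined by the homology of its four handlebodies. A finite arithmetic test decides which homological data occur. We deduce that the 4-manifold is standard unless both cross-sections have finite first homology of order at least nine. The proof finds a Euclidean plane, spanned by the quadrisection, in a CAT(0) branched cover of Siegel space.
\end{abstract}

\section{Introduction}\label{sec:intro}

A genus two Heegaard splitting can be arbitrarily complicated, and homology says very little about it. In dimension four, low genus is far more restrictive. In 2016, Gay and Kirby showed that every closed 4-manifold is described by three handlebodies with a common boundary \cite{GK}. Meier and Zupan then proved that these trisections are standard in genus two \cite{MZ}.

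In 2020, Islambouli and Naylor allowed any number of handlebodies \cite{IN}. With four handlebodies, genus two is already rich: one meets spun lens spaces and doubles of Mazur manifolds. In 2023, Aranda, Blackwell, Gulati, Karimi, Kim, Meyer, and Pongtanapaisan asked for a classification of the 4-manifolds with a genus two quadrisection \cite[Problem~1.4]{ABG}. They studied \emph{$(2,1)$-quadrisections}, those whose four sectors are all $S^1\times B^3$, and identified the manifold when their pants invariant $\Lcal_4^*$ is at most six \cite[Theorem~1.5]{ABG}.

In this paper we classify all $(2,1)$-quadrisections, with no bound on distance. Apart from reducible quadrisections and twisted doubles, they turn out to be controlled entirely by homology.

\subsection{Comparison to previous work}

The proof in \cite{MZ} rests on waves in Heegaard diagrams, and the one in \cite{ABG} on listing short loops in the dual curve graph. The second method reaches only part of the problem, because $\Lcal_4^*$ is unbounded on $(2,1)$-quadrisections (Example~\ref{ex:doubles}). A $(2,1)$-quadrisection also yields a genus three trisection \cite{IN}. Meier conjectured that manifolds with such trisections are standard \cite{Meier}, and Aranda and Zupan proved this when the trisection is weakly reducible \cite{AZ}.

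Our method is different. We combine Mess's description of the genus two Torelli group \cite{Mess} with Allcock's theorem on the curvature of branched covers \cite{All00}. Together they give a CAT(0) space in which each handlebody is a horoball. Four horoballs that overlap in a cycle are then forced to surround a Euclidean plane. Spanning a circle at infinity by a flat is a known technique in locally compact spaces \cite{Leeb}; our space is not locally compact, so we argue directly. One degenerate case uses the complex of cycles of Bestvina, Bux, and Margalit \cite{BBM}.

\subsection{Classification of \texorpdfstring{$(2,1)$}{(2,1)}-quadrisections}

Let $\Sigma$ be the closed oriented surface of genus two, and let $V=H_1(\Sigma;\Z)$ with its intersection pairing. A \emph{Lagrangian} is an isotropic direct summand of $V$ of rank two. A handlebody $H$ bounded by $\Sigma$ has the Lagrangian $L(H)=\ker(V\to H_1(H))$.

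We write a $(2,1)$-quadrisection as $\Tcal=(H_1,H_2,H_3,H_4)$, where $H_i\cup H_{i+1}\cong S^1\times S^2$ and indices are taken modulo four. Its \emph{cross-sections} are $Y_{13}=H_1\cup H_3$ and $Y_{24}=H_2\cup H_4$. Its \emph{homology} is the tuple of Lagrangians $L_i=L(H_i)$.

\begin{definition}\label{def:quad}
A \emph{Lagrangian quadrilateral} is a tuple $\LL=(L_1,L_2,L_3,L_4)$ of Lagrangians with $V/(L_i+L_{i+1})\cong\Z$ for all $i$. Let $c_i$ generate $L_i\cap L_{i+1}$. The \emph{type} of $\LL$ is the pair $(p,q)$ of non-negative integers given by
\[ |V/(L_2+L_4)|=p^2,\qquad |V/(L_1+L_3)|=q^2, \]
where an infinite group is assigned order $0$. If $pq\neq0$, choose signs so that $c_1\cdot c_3=c_2\cdot c_4=pq$ (see Lemma~\ref{lem:numerics}). For $u,v\in V$ put
\[ P_{ij}=(c_i\cdot u)(c_j\cdot v)-(c_i\cdot v)(c_j\cdot u). \]
We call $\LL$ \emph{obstructed} if there are $u,v\in V$ with
\[ u\cdot v=1,\qquad P_{12}P_{34}>0,\qquad P_{14}P_{23}>0. \]
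\end{definition}

This condition can be decided by a finite check (Lemma~\ref{lem:finite}).

We call $\Tcal$ a \emph{double} if $H_1=H_3$ or $H_2=H_4$, and \emph{reducible} if some curve compresses in all four handlebodies. Suppose that a separating curve $s$ compresses in $H_{i-1}$ and in $H_{i+1}$. A \emph{twist} along $s$ replaces $H_i$ by its image under a power of the Dehn twist $\tau_s$. Two quadrisections are \emph{equivalent} if they are related by twists and by applying an element of the Torelli group to all four handlebodies. Equivalent quadrisections have the same homology and describe the same 4-manifold (Lemma~\ref{lem:reglue}).

\begin{theorem}\label{thm:main}
Let $\LL$ be a Lagrangian quadrilateral of type $(p,q)$.
\begin{enumerate}
\item If $pq=0$, then every $(2,1)$-quadrisection with homology $\LL$ is reducible or equivalent to a double.
\item If $pq\neq0$ and $\LL$ is obstructed, then no $(2,1)$-quadrisection has homology $\LL$.
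\item If $pq\neq0$ and $\LL$ is unobstructed, then up to equivalence exactly one $(2,1)$-quadrisection has homology $\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:tree} treats $p=q=0$. Proposition~\ref{prop:straighten} treats the case in which exactly one of $p,q$ vanishes. When $pq\neq0$, it shows that every quadrisection is equivalent to one coming from a section over a flat $\Phi$ determined by $\LL$. By Proposition~\ref{prop:sections}, such sections exist exactly when $\LL$ is unobstructed, and they all give equivalent quadrisections.
\end{proof}

\begin{corollary}\label{cor:rigid}
An unobstructed $\LL$ with $pq\neq0$ determines a single smooth $4$-manifold $X(\LL)$, and each type $(p,q)$ gives finitely many such manifolds. A $(2,1)$-quadrisection whose cross-sections are both irreducible Heegaard splittings is determined up to diffeomorphism by its homology.
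\end{corollary}

\begin{proof}
The classes $c_i$ span a sublattice of index $p^2q^2$ in $V$, and their pairings are fixed by the type. So each type contains finitely many $\LL$ up to symplectic automorphisms, and these automorphisms are induced by diffeomorphisms of $\Sigma$. A quadrisection with irreducible cross-sections is not reducible, is not a double, and admits no twists. Now apply Theorem~\ref{thm:main}.
\end{proof}

This rigidity is special to low genus. Lambert-Cole showed that homeomorphic 4-manifolds have trisections that differ by regluing along an element of the Torelli group \cite{LC}.

\subsection{Detection results}

Let $S_n$ and $S_n'$ be the two manifolds obtained by surgery on a loop of degree $n$ in $S^1\times S^3$. For $n\geq2$ they are the spun and twisted-spun lens spaces, and $S_1=S_1'=S^4$. We call a 4-manifold \emph{standard} if it is diffeomorphic to some $S_n$ or $S_n'$, or to a connected sum of copies of $S^1\times S^3$, $S^2\times S^2$, and $\pm\mathbb{CP}^2$.

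\begin{theorem}\label{thm:standard}
Let $X$ have a $(2,1)$-quadrisection. If the first homology of some cross-section is infinite or has order less than nine, then $X$ is standard.
\end{theorem}

\begin{proof}
The hypothesis says that $\min(p,q)\leq2$. For $pq=0$, use Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:doubles}. Otherwise use Proposition~\ref{prop:small}.
\end{proof}

In particular, gluing two Mazur manifolds along their genus two bisections always gives $S^4$. For homotopy spheres the classification takes the following form.

\begin{theorem}\label{thm:spheres}
Let $X$ be a homotopy $4$-sphere with a genus two quadrisection. Then either $X\cong S^4$, or $X\cong X(\LL)$ for an unobstructed $\LL$ whose type consists of coprime integers $p,q\geq3$. In the second case $V$ is generated by the $c_i$ together with
\[ \frac{c_1+\alpha c_2}{q},\qquad \frac{c_3-\alpha^{-1}c_4}{q},\qquad \frac{c_1+\beta c_4}{p},\qquad \frac{c_3+\beta^{-1}c_2}{p} \]
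for some $\alpha\in(\Z/q)^\times$ and $\beta\in(\Z/p)^\times$, and $(p,q,\alpha,\beta)$ determines $X$.
\end{theorem}

\begin{proof}
If the sectors are $\natural^{k_i}S^1\times B^3$, then $\sum k_i=6-\chi(X)=4$. If some $k_i=2$, two consecutive handlebodies agree. Deleting one leaves a genus two trisection, so $X\cong S^4$ by \cite{MZ}. Otherwise all $k_i=1$. Then $\gcd(p,q)=1$ by Lemma~\ref{lem:numerics}, and by Theorem~\ref{thm:standard} we may assume $p,q\geq3$.

By Lemma~\ref{lem:numerics}, $L_2$ is spanned by $c_2$ and a vector $(c_1+\alpha c_2)/q$ with $\alpha$ a unit, and the other Lagrangians have similar descriptions. The four vectors so obtained enlarge $\langle c_1,\dots,c_4\rangle$ by index $p^2q^2$, so with the $c_i$ they generate $V$. Integrality of their pairings forces the coefficients $-\alpha^{-1}$ and $\beta^{-1}$. Thus $(p,q,\alpha,\beta)$ determines $\LL$ up to a symplectic automorphism.
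\end{proof}

\subsection{What remains of the problem}

Our results do not settle all of \cite[Problem~1.4]{ABG}. We do not treat quadrisections with a sector equal to $B^4$. We also do not identify the manifolds $X(\LL)$ for all $p,q\geq3$. Meier's conjecture predicts the following, and Theorem~\ref{thm:main} gives an explicit list on which it can be tested.

\begin{conjecture}
For every unobstructed $\LL$ with $p,q\geq3$, the manifold $X(\LL)$ is standard.
\end{conjecture}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Background and preliminaries}\label{sec:background}

All manifolds are smooth and orientable, and curves in $\Sigma$ are essential, simple, and considered up to isotopy. Two handlebodies bounded by $\Sigma$ are regarded as equal if the same curves compress in them. A \emph{cut system} is a pair of disjoint curves with connected complement. It determines a handlebody, and every curve disjoint from it compresses in that handlebody. We write $\Ical$ for the Torelli group, the group of mapping classes of $\Sigma$ acting trivially on $V$.

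\subsection{Quadrisections and their homology}

The four handlebodies of a quadrisection determine the 4-manifold $X$ \cite{IN}. The cross-section $Y_{13}$ cuts $X$ into two pieces, $W_2\supset H_2$ and $W_4\supset H_4$. In a $(2,1)$-quadrisection each of them is $S^1\times B^3$ with one 2-handle attached. The genus two splitting of $S^1\times S^2$ is the connected sum of the genus one splittings of $S^1\times S^2$ and $S^3$. So $H_i$ and $H_{i+1}$ share a compressing curve in the class $c_i$, and they share a separating compressing curve disjoint from it.

\begin{lemma}\label{lem:numerics}
Let $\LL$ be a Lagrangian quadrilateral. Let $n_i$ be the index of $\langle c_{i-1},c_i\rangle$ in $L_i$, or $0$ if the index is infinite. Then $n_1=n_3=p$, $n_2=n_4=q$, and $|c_1\cdot c_3|=|c_2\cdot c_4|=pq$. If $p=0\neq q$, then $L_2=L_4$. If $p=q=0$, then the $c_i$ agree up to sign. If $\LL$ is the homology of a quadrisection of $X$, then $\pi_1(X)\cong\Z/\gcd(p,q)$.
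\end{lemma}

\begin{proof}
The images of $L_i$ and $L_{i+1}$ in $c_i^\perp/c_i$ are spanned by vectors $a$ and $a'$ with $a\cdot a'=1$. The images of $c_{i-1}$ and $c_{i+1}$ are $\pm n_ia$ and $\pm n_{i+1}a'$. Hence
\[ |c_{i-1}\cdot c_{i+1}|=n_in_{i+1},\qquad c_{i-1}\cdot L_{i+1}=n_i\Z,\qquad c_{i+1}\cdot L_i=n_{i+1}\Z. \]
Take bases of $L_1$ and $L_3$ that begin with $c_1$ and $c_2$. The pairing matrix has first entry $0$ and off-diagonal entries $\pm n_2$, so $|V/(L_1+L_3)|=n_2^2$. By symmetry this order is also $n_4^2$, and the same argument applies to $n_1$ and $n_3$.

If $p=0$, then $c_4=\pm c_1$ and $c_2=\pm c_3$, which gives the next two statements. Finally, $\pi_1(X)$ is a quotient of the fundamental group of a sector, so it equals $V/\sum L_i$. Pairing with $c_1$ identifies this group with $\Z/(p\Z+q\Z)$.
\end{proof}

\begin{lemma}\label{lem:finite}
Whether $\LL$ is obstructed is decided by a finite check. If $\min(p,q)\in\{1,2\}$, then $\LL$ is unobstructed.
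\end{lemma}

\begin{proof}
The $P_{ij}$ are the coordinates of $u\wedge v$ in a rational basis. When $u\cdot v=1$ they satisfy
\[ P_{13}+P_{24}=pq,\qquad P_{13}P_{24}=P_{12}P_{34}+P_{14}P_{23}. \]
For an obstructing pair, it follows that $0<P_{13},P_{24}<pq$ and $P_{12}P_{34}+P_{14}P_{23}\leq p^2q^2/4$. This leaves finitely many candidates for $u\wedge v$. Moreover $q$ divides $P_{12}$ and $P_{34}$, and $p$ divides $P_{14}$ and $P_{23}$. So $p^2+q^2\leq p^2q^2/4$, which forces $p,q\geq3$.
\end{proof}

\subsection{New from old: regluings and doubles}

Let $\phi$ be a diffeomorphism of $\Sigma$ that preserves $H_1$ and $H_3$. It extends over $Y_{13}$, and $(H_1,H_2,H_3,\phi H_4)$ is a quadrisection of $W_2\cup_\phi W_4$. Twists are one example.

For another example, let $x$ and $y$ be disjoint curves compressing in $H_1$ and $H_3$ respectively, and let $z$ be a band sum of the two. The \emph{eyeglass twist} $\tau_z\tau_x^{-1}\tau_y^{-1}$ preserves both handlebodies, and its extension to $Y_{13}$ is isotopic to the identity \cite{FS}. It acts on $V$ by $w\mapsto w\pm\big((w\cdot x)y+(w\cdot y)x\big)$.

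\begin{lemma}\label{lem:reglue}
Twists and eyeglass twists do not change the $4$-manifold.
\end{lemma}

\begin{proof}
It is enough to check that the regluing map is isotopic to the identity. If $s$ is separating and compresses in $H_1$ and $H_3$, then $\tau_s$ extends to the twist along a 2-sphere in $Y_{13}$. This sphere bounds a punctured manifold of Heegaard genus at most one. Such a manifold has a circle action that rotates the boundary sphere once, and the action undoes the twist.
\end{proof}

\begin{lemma}\label{lem:doubles}
If a $(2,1)$-quadrisection of $X$ is a double or is reducible, then $X$ is standard.
\end{lemma}

\begin{proof}
If $H_2=H_4$, then $X=\partial(W_2\times I)$, and $W_2\times I$ is $S^1\times B^4$ with one 2-handle attached. So $X$ is a surgery on a loop in $S^1\times S^3$. A reducible quadrisection is a connected sum of two genus one quadrisections, and these give connected sums of copies of $S^1\times S^3$, $S^2\times S^2$, and $\pm\mathbb{CP}^2$ \cite{IKLM}.
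\end{proof}

\subsection{Siegel space and its branched cover}\label{subsec:siegel}

\emph{Siegel space} $\Sg$ is the set of complex structures $J$ on $V\otimes\R$ that preserve the pairing and make $\|v\|^2=v\cdot Jv$ positive definite. It is a symmetric space of non-positive curvature, dimension six, and rank two. On a flat of $\Sg$, some real symplectic basis stays orthogonal and has norms $e^{\pm t_1},e^{\pm t_2}$. We call a geodesic \emph{diagonal} if $t_1$ and $t_2$ change at the same absolute rate along it. Two diagonal directions in a flat are parallel or perpendicular.

For a Lagrangian $L$, let $b_L(J)$ be the logarithm of the covolume of $L$ in the norm $\|\cdot\|$. We scale the metric so that $b_L$ is a Busemann function, centered at an ideal point $\xi_L$. Rays to $\xi_L$ are diagonal, and they shrink all vectors of $L$ at the same exponential rate. If $L\cap L'=0$, then $b_L+b_{L'}\geq\log|V/(L+L')|\geq0$. Put $B_L=\{b_L<0\}$. This horoball is open and convex.

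A \emph{splitting} is an unordered orthogonal decomposition $r=\{U,U^\perp\}$ of $V$ into summands of rank two. Equivalently, $U=\langle u,v\rangle$ with $u\cdot v=1$. Let $\D_r\cong\Hyp\times\Hyp$ be the totally geodesic submanifold of those $J$ that preserve $U\otimes\R$, and let $\D=\bigcup_r\D_r$. If $\omega_U$ denotes the pullback of the pairing under projection to $U$, then $J\in\D_r$ if and only if $\omega_U$ is $J$-invariant. Note that $\omega_U(c_i,c_j)=P_{ij}$. We say that $r$ \emph{splits} $L$ if $L=(L\cap U)\oplus(L\cap U^\perp)$.

\begin{theorem}[Mess \cite{Mess}]
The $\D_r$ form a locally finite family of pairwise disjoint submanifolds. The period map from the Teichm\"uller space of $\Sigma$ to $\Sg-\D$ is a universal covering with deck group $\Ical$. A meridian of $\D_r$ corresponds to the Dehn twist along a separating curve that induces the splitting $r$.
\end{theorem}

\begin{theorem}[Allcock \cite{All00}; see also \cite{All13}]
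Let $M$ be a complete simply connected Riemannian manifold of non-positive curvature. Let $\Delta$ be a locally finite union of disjoint complete totally geodesic submanifolds of codimension two. Then the metric completion of the universal cover of $M-\Delta$ is CAT(0).
\end{theorem}

Let $\hSg$ be this completion for $(\Sg,\D)$. It is a complete CAT(0) space on which the mapping class group acts, and the period map extends to an equivariant 1-Lipschitz map $\pi\colon\hSg\to\Sg$. We use the following standard description of it.
\begin{itemize}
\item The added points are the marked stable curves with a single, separating, node. They form one convex set $\hD_s$ for each separating curve $s$, and $\pi$ maps $\hD_s$ isometrically onto the corresponding $\D_r$. We call $\bigcup_s\hD_s$ the \emph{branch set}. Off the branch set, $\pi$ is a local isometry.
\item The stabilizer in $\Ical$ of a point of $\hD_s$ is $\langle\tau_s\rangle$. The tangent cone at such a point is $\R^4\times C_\infty$, where $C_\infty$ is the flat cone of infinite angle.
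\item If $O\subset\Sg$ is open and connected, then so is $O-\D$. Hence $\Ical$ permutes the components of $\pi^{-1}(O)$ transitively.
\end{itemize}
For general facts on CAT(0) spaces and their ultralimits we refer to \cite{BH}.

\section{Handlebodies as horoballs}\label{sec:horoballs}

In this section we attach a horoball of $\hSg$ to each handlebody, and we read the condition $H\cup H'\cong S^1\times S^2$ from the horoballs.

\begin{lemma}\label{lem:split}
If $\D_r$ meets $B_L$, then $r$ splits $L$.
\end{lemma}

\begin{proof}
Let $J\in\D_r\cap B_L$. Projection to $U$ is orthogonal for $J$, and $U$ has covolume one. Since $L$ has smaller covolume, its projection to $U$ has rank at most one. The same holds for $U^\perp$. So $L$ is the sum of its two projections.
\end{proof}

If $r$ splits $L$, then $\xi_L$ lies in the boundary of $\D_r$. So a geodesic to $\xi_L$ either lies in $\D_r$ or misses it. Consequently, the geodesic flow toward $\xi_L$ lifts to a 1-Lipschitz semiflow on $\pi^{-1}(B_L)$. Its \emph{flow lines} are geodesic rays, and each of them either lies in the branch set or misses it.

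\begin{proposition}\label{prop:horoball}
There is an equivariant bijection $H\mapsto N_H$ from handlebodies with $L(H)=L$ to components of $\pi^{-1}(B_L)$. A separating curve $s$ compresses in $H$ if and only if $\hD_s$ meets $N_H$.
\end{proposition}

\begin{proof}
A point of $\hSg$ carries a hyperbolic metric of area $4\pi$, with cusps at the node if there is one. The norm $\|v\|$ is the $L^2$-norm of the harmonic form dual to $v$. We use two estimates. First, a short curve has a homology class of small norm, because its wide collar supports a dual closed form of small energy. Second, by the coarea formula applied to the harmonic form, every $v\in V$ is represented by a multicurve of length at most $\sqrt{4\pi}\,\|v\|$. Fix $\epsilon>0$ so small that distinct curves of length less than $\epsilon$ are disjoint and have classes of norm less than one. Call such curves \emph{short}.

Consider the set of points at which both curves of some cut system of $H$ are short. It lies in $\pi^{-1}(B_L)$. For a fixed cut system it is connected, by Fenchel--Nielsen coordinates. The sets for two cut systems related by a handleslide meet, since both systems lie in one pants decomposition. So the whole set is connected, and we let $N_H$ be the component containing it. This assignment is equivariant. It is surjective, because $\Ical$ is transitive on components.

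If $s$ is separating and compresses in $H$, then $\hD_s\cap\pi^{-1}(B_L)$ is convex and contains points at which a cut system of $H$ is short. So it lies in $N_H$.

Now suppose that $N_H=N_{H'}$. Choose separating curves $s$ and $s'$ compressing in $H$ and $H'$, and a path in $N_H$ from $\hD_s$ to $\hD_{s'}$. Flow the path until a fixed basis of $L$ has norms less than $\epsilon/\sqrt{4\pi}$ all along it. At each point of the new path, the classes of the short curves span an isotropic subgroup containing $L$, and so they span $L$. The short curves therefore determine a handlebody, and this handlebody is locally constant along the path. At the first endpoint the short curves are disjoint from $s$ and their classes lie in $L$, so the handlebody is $H$. At the other endpoint it is $H'$. Hence $H=H'$.

Finally, suppose that $\hD_s$ meets $N_H$. By Lemma~\ref{lem:split}, $s$ compresses in some handlebody $H'$ with Lagrangian $L$. Then $N_{H'}$ meets $N_H$, so $H'=H$.
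\end{proof}

The flow lines in $N_H$ are mutually asymptotic. Let $\xi_H$ be their ideal point, and let $\beta_H$ be a Busemann function centered at $\xi_H$. Both $\beta_H$ and $b_L\circ\pi$ are 1-Lipschitz and decrease at unit speed along flow lines. So they have the same gradient on the smooth part of $N_H$, and we normalize $\beta_H$ so that they agree on $N_H$.

\begin{lemma}\label{lem:busemann}
We have $\beta_H\geq b_L\circ\pi$ everywhere, and $N_H=\{\beta_H<0\}$. If $N_H\cap N_{H'}=\emptyset$, then $\beta_H+\beta_{H'}\geq0$.
\end{lemma}

\begin{proof}
The first statement holds because $\pi$ is 1-Lipschitz and maps flow lines isometrically. So the convex set $\{\beta_H<0\}$ lies in $\pi^{-1}(B_L)$. It contains $N_H$, and therefore equals $N_H$. If $\beta_H+\beta_{H'}<0$ at a point, then moving from that point toward $\xi_H$ or $\xi_{H'}$ reaches a point where both functions are negative.
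\end{proof}

\begin{lemma}\label{lem:overlap}
Let $H$ and $H'$ have Lagrangians $L$ and $L'$ with $V/(L+L')\cong\Z$. Then $H\cup H'\cong S^1\times S^2$ if and only if $N_H$ meets $N_{H'}$. In that case $\beta_{H'}$ is non-increasing along every ray to $\xi_H$.
\end{lemma}

\begin{proof}
Suppose that $H\cup H'\cong S^1\times S^2$. Some separating curve $s$ compresses in both handlebodies, with $L=\langle c,y\rangle$ and $L'=\langle c,y'\rangle$, where $c$ lies on one side of $s$ and $y,y'$ on the other. Rays from $\hD_s$ to $\xi_H$ or $\xi_{H'}$ stay in $\hD_s$, so on $\hD_s$ we have
\[ \beta_H=\log\|c\|+\log\|y\|,\qquad \beta_{H'}=\log\|c\|+\log\|y'\|. \]
Both functions are negative when $\|c\|$ is small enough, so the horoballs meet. Along a ray in $\hD_s$ to $\xi_H$, the term $\log\|y'\|$ grows no faster than $\log\|c\|$ falls. So $\beta_{H'}$ is bounded above on this ray, and hence on every ray to $\xi_H$. Being convex, it is non-increasing on these rays.

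Conversely, suppose that $N_H$ meets $N_{H'}$. In a suitable symplectic basis, $L=\langle a_1,a_2\rangle$ and $L'=\langle a_1,b_2\rangle$. So there are $H_0$ and $H_0'$ with these Lagrangians and with $H_0\cup H_0'\cong S^1\times S^2$, and their horoballs meet. The set $B_L\cap B_{L'}$ is convex, so $\Ical$ is transitive on the components of its preimage. Hence some element of $\Ical$ carries $(H_0,H_0')$ to $(H,H')$.
\end{proof}

\section{Various examples}\label{sec:examples}

Let $T$ be a one-holed torus, and identify $\Sigma$ with the boundary of the handlebody $H_T=T\times[0,1]$. For a non-separating curve $x\subset T$, let $H(x)$ be the handlebody with cut system $x\times\{0,1\}$. For a mapping class $\psi$ of $T$, let $\psi^+$ act by $\psi$ on $T\times\{1\}$ and by the identity elsewhere. Then $H_T\cup\psi^+H_T$ is an open book with page $T$ and monodromy $\psi^{\pm1}$. Both $H_T\cup H(x)$ and $H_T\cup\tau_x^+H_T$ are $S^1\times S^2$. Let $\eta=(\tau_a\tau_b)^3$, where $a,b\subset T$ meet once. This mapping class is central and reverses every non-separating curve of $T$, so $\eta^+$ preserves every $H(x)$.

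\begin{example}[Doubles]\label{ex:doubles}
Let $\gamma_1$ and $\gamma_2$ be any two non-separating curves compressing in a handlebody $H_2$. Choose $H_1$ and $H_3$ that form $S^1\times S^2$ with $H_2$, sharing $\gamma_1$ and $\gamma_2$ respectively. Then $(H_1,H_2,H_3,H_2)$ is a $(2,1)$-quadrisection. By \cite[Lemma~5.1]{ABG}, the efficient pairs on the two sides of $H_2$ contain $\gamma_1$ and $\gamma_2$. So $\Lcal_4^*+1$ is at least the distance from $\gamma_1$ to $\gamma_2$ in the curve graph. This distance can be arbitrarily large, since $H_2$ is preserved by pseudo-Anosov maps.
\end{example}

\begin{example}[Unobstructed quadrilaterals of large type]
Let $|x\cdot y|=q$ with $q$ odd. Then $(H(x),H_T,H(y),\eta^+H_T)$ has type $(2,q)$, so it is a quadrisection of $S^4$ by Theorem~\ref{thm:standard}. Let $\phi$ be an eyeglass twist built from $x\times\{0\}$ and $y\times\{1\}$. For one choice of sign, replacing the last handlebody by $\eta^+\phi^{\pm1}H_T$ gives a quadrisection of $S^4$ of type $(q+2,q)$. So unobstructed quadrilaterals occur with $p$ and $q$ coprime and arbitrarily large.
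\end{example}

\begin{example}[An obstructed quadrilateral]
In a symplectic basis with $a_i\cdot b_i=1$, put
\[ c_1=a_1,\quad c_2=2a_1+5b_2,\quad c_3=-10a_1+8a_2+20b_1-25b_2,\quad c_4=-5a_1-4a_2. \]
Let $L_i$ be the Lagrangian containing $c_{i-1}$ and $c_i$. This is a Lagrangian quadrilateral of type $(4,5)$, so a quadrisection with this homology would describe a homotopy sphere. The vectors $u=a_1+2a_2+b_1$ and $v=a_1+a_2+b_2$ satisfy $u\cdot v=1$, and
\[ P_{12}=-5,\qquad P_{34}=-15,\qquad P_{14}=P_{23}=-4. \]
So there is no such quadrisection.
\end{example}

\section{The flat spanned by a quadrisection}\label{sec:flats}

Throughout this section, $\LL$ is a Lagrangian quadrilateral with $q\neq0$. We abbreviate $b_i=b_{L_i}$.

\subsection{The parallel set}\label{subsec:parallel}

The union of the geodesics of $\Sg$ from $\xi_{L_1}$ to $\xi_{L_3}$ is the set $\mathcal P$ of those $J$ that carry $L_1\otimes\R$ to $L_3\otimes\R$. Such a $J$ is determined by its norm on $L_1$. Thus $\mathcal P\cong\R\times\Hyp$, where the first coordinate records the covolume of $L_1$ and the second its conformal shape. We call the lines $\R\times\{z\}$ \emph{vertical}. The lines spanned by $c_1$ and $c_4$ in $L_1$ define ideal points $z_2$ and $z_4$ of $\Hyp$. Horizontal rays toward them converge to $\xi_{L_2}$ and $\xi_{L_4}$. We have $z_2=z_4$ exactly when $p=0$.

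\begin{lemma}\label{lem:thick}
Fix $C>0$. Let $K\subset\Sg$ be the set on which $b_i\leq C$ for all $i$ and, if $p=0$, also $b_2\geq-C$. Then $K$ has relatively compact image in $\Sg/\mathrm{Sp}(V)$.
\end{lemma}

\begin{proof}
Use period matrices $A+iY$ in a real symplectic basis adapted to $L_1$ and $L_3$. Up to additive constants, $b_1=-\frac12\log\det Y$ and $b_3=b_1+\log|\det(A+iY)|$. The group $\mathrm{SL}(L_1\otimes\R)$ preserves $b_1$, $b_3$, and the slices of $\mathcal P$, and we can use it to make $Y$ scalar. Then the bounds on $b_1$ and $b_3$ confine $(A,Y)$ to a compact set. So $K$ lies within bounded distance of $\{0\}\times\Hyp$.

On this slice, $b_2$ and $b_4$ are Busemann functions centered at $z_2$ and $z_4$. If $p\neq0$, it follows that $K$ is bounded. If $p=0$, then $K$ lies within bounded distance of a horocycle centered at the rational point $z_2$. A unipotent subgroup of $\mathrm{Sp}(V)$ acts cocompactly on this horocycle.
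\end{proof}

\subsection{Existence of the flat}

\begin{proposition}\label{prop:flat}
Let $\Tcal$ be a $(2,1)$-quadrisection with $q\neq0$ and $H_2\neq H_4$. Then $\hSg$ contains an isometrically embedded Euclidean plane $E$ whose vertical lines join $\xi_{H_1}$ to $\xi_{H_3}$ and whose horizontal lines join $\xi_{H_2}$ to $\xi_{H_4}$.
\end{proposition}

\begin{proof}
Write $\beta_i=\beta_{H_i}$ and $F=\beta_1+\beta_2+\beta_3+\beta_4$. An \emph{$i$-ray} is a ray to $\xi_{H_i}$. The proof has three steps.

\begin{framed}
\textbf{Step 1}: The convex function $F$ is bounded below and is non-increasing along $i$-rays.

\textbf{Step 2}: If $F$ attains its minimum, then the minimum set is a union of the desired planes.

\textbf{Step 3}: If the minimum is not attained, then a limit of $\hSg$ contains a copy of $\R^3$. This contradicts the fact that $\Sg$ has rank two.
\end{framed}

\textbf{Step 1}: The horoballs $N_{H_1}$ and $N_{H_3}$ are disjoint, since $b_1+b_3\geq0$. If $p\neq0$, the same holds for $N_{H_2}$ and $N_{H_4}$. If $p=0$, these two are distinct components of $\pi^{-1}(B_{L_2})$ by Proposition~\ref{prop:horoball}. So Lemma~\ref{lem:busemann} gives
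\[ \beta_1+\beta_3\geq0,\qquad \beta_2+\beta_4\geq0. \]
Along an $i$-ray, $\beta_i$ falls at unit speed and $\beta_{i+2}$ grows at most at unit speed. By Lemma~\ref{lem:overlap}, $\beta_{i-1}$ and $\beta_{i+1}$ do not increase. So $F$ does not increase.

\vspace{1em}
\textbf{Step 2}: Suppose that $F$ attains its minimum, on the closed convex set $M$. An $i$-ray that starts in $M$ stays in $M$. Along it, $\beta_{i+2}$ must grow at exactly unit speed and $\beta_{i\pm1}$ must be constant. So the $1$-ray and the $3$-ray from a point of $M$ form a line on which $\beta_1$ has slope $\pm1$, and this line is a geodesic.

These lines are parallel and fill $M$, so $M$ splits as $\R\times M'$ \cite[II.2.14]{BH}. A 1-Lipschitz function with slope $\pm1$ on every vertical line is constant on the slices $\{t\}\times M'$, and this applies to $\beta_1$. The lines formed by $2$-rays and $4$-rays therefore lie in the slices. Repeating the argument in $M'$ gives
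\[ M\cong\R^2\times M'', \]
where $\beta_1$ and $\beta_2$ are, up to sign and constants, the two Euclidean coordinates. Any plane $\R^2\times\{m\}$ can serve as $E$.

\vspace{1em}
\textbf{Step 3}: Let $C=(\inf F+1)/2$, and consider the nested closed convex sets
\[ K_n=\{F\leq\inf F+1/n\}\cap\{\beta_i\leq C\text{ for all }i\}. \]
They are non-empty. Indeed, start at a point where $F\leq\inf F+1/n$. Follow a $1$-ray or a $3$-ray until $\beta_1=\beta_3$, and then a $2$-ray or a $4$-ray until $\beta_2=\beta_4$. By Step~1 the endpoint lies in $K_n$. Step~1 also shows that $|\beta_i|\leq C$ on $K_n$.

Next, $\pi(K_n)$ lies in the set $K$ of Lemma~\ref{lem:thick}. The upper bounds hold because $b_i\circ\pi\leq\beta_i$. Suppose that $p=0$ and that $b_2(\pi x)<0$ for some $x\in K_n$. Then $x\in N_H$ for some $H$ with Lagrangian $L_2$, and $H\neq H_j$ for some $j\in\{2,4\}$. By Lemma~\ref{lem:busemann}, $b_2(\pi x)=\beta_H(x)\geq-\beta_j(x)\geq-C$.

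Nested non-empty bounded closed convex subsets of a complete CAT(0) space have a common point. So if some $K_n$ is bounded, then $F$ attains its minimum and we are done. Suppose instead that every $K_n$ is unbounded. Choose a geodesic segment of length $2n$ in $K_n$, with midpoint $x_n$. Let $Z$ be an ultralimit of the pointed spaces $(\hSg,x_n)$.

The functions $\beta_i$ and the asymptotic families of $i$-rays pass to the CAT(0) space $Z$, where Steps~1 and~2 apply unchanged. The segments converge to a line in the minimum set $\R^2\times M''$. On this line each $\beta_i$ is bounded and convex, and therefore constant. So $M''$ contains a line, and $Z$ contains a copy of $\R^3$.

By Lemma~\ref{lem:thick}, after applying mapping classes we may assume that the points $\pi(x_n)$ stay in a compact set. Then $\pi$ induces a map $Z\to\Sg$. This map is an isometric embedding near every point that does not lie over $\D$. Over a compact set, distinct components of the branch set are uniformly separated. So the restriction of the map to the part of $Z$ over $\D$ is also locally an isometric embedding. Either the copy of $\R^3$ has a point not over $\D$, or it lies entirely over $\D$. In both cases an open subset of $\R^3$ embeds isometrically in $\Sg$, which is impossible in rank two.
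\end{proof}

\subsection{How the flat meets the branch set}

\begin{proposition}\label{prop:lines}
Let $E$ be as in Proposition~\ref{prop:flat}. Either $E$ lies in some $\hD_s$, or $E$ meets the branch set in finitely many lines (possibly none), which are all vertical or all horizontal.
\end{proposition}

\begin{proof}
A geodesic that is tangent to $\hD_s$ at one point lies in $\hD_s$. To see this, note that in $\R^4\times C_\infty$ the only direction opposite to a direction in $\R^4$ is its negative. So the geodesic could leave $\hD_s$ only tangentially. The part that leaves would project to a geodesic of $\Sg$ that is tangent to $\D_r$ and not contained in it, which is impossible.

Let $x\in E\cap\hD_s$. The tangent plane of $E$ embeds isometrically in $\R^4\times C_\infty$, and its projection to $\R^4$ is linear. So the distance in $C_\infty$ pulls back to a Euclidean seminorm on the plane. This seminorm is degenerate, because $C_\infty$ contains no Euclidean plane through its apex. Hence some line of $E$ through $x$ is tangent to $\hD_s$, and so lies in $\hD_s$. The convex set $E\cap\hD_s$ also contains the whole line through any two of its points. So it is a line or all of $E$.

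Suppose that $E$ lies in no $\hD_s$. Then it meets the branch set in a locally finite family of disjoint lines, which must be parallel. Let $\ell\subset\hD_s$ be one of them. A strip of $E$ adjacent to $\ell$ projects to a flat strip in $\Sg$ that is bounded by $\pi(\ell)$ and is not contained in $\D_r$. If a geodesic of $\D_r$ is not diagonal, then its centralizer in $\mathrm{Sp}(V\otimes\R)$ preserves the splitting, so all its parallels lie in $\D_r$. Hence $\pi(\ell)$ is diagonal.

Assume that the lines are not vertical. A $1$-ray in $E$ is eventually a flow line, so it crosses only finitely many of them. It ends in a half-plane that projects isometrically into a flat of $\Sg$. In that flat both the ray and the boundary line are diagonal, so they are perpendicular. Thus the lines are horizontal. In either case there are finitely many lines, because both ends of a perpendicular line are flow lines.
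\end{proof}

\section{Proof of the classification}\label{sec:classification}

We first treat $p=q=0$. We then study quadrisections whose flat projects isometrically to $\Sg$, and finally we reduce the general case to these.

\subsection{Quadrisections with \texorpdfstring{$p=q=0$}{p=q=0}}

Fix a primitive class $c\in V$. In genus two, the complex of cycles $\mathcal B_c$ is a graph. Its vertices are the positive combinations of disjoint, homologically independent, oriented curves that represent $c$. Its edges are segments of positive real cycles representing $c$ and supported on three disjoint non-separating curves. Bestvina, Bux, and Margalit proved that this complex is contractible \cite{BBM}, so $\mathcal B_c$ is a tree.

\begin{proposition}\label{prop:tree}
A $(2,1)$-quadrisection with $p=q=0$ is a double or is reducible.
\end{proposition}

\begin{proof}
Let $\gamma_i$ be a non-separating curve compressing in $H_i$ and $H_{i+1}$. By Lemma~\ref{lem:numerics} we can orient the $\gamma_i$ to represent one class $c$, so they are vertices of $\mathcal B_c$. Let $\mathcal B(H_i)$ be the subgraph of cycles supported on curves that compress in $H_i$. The three curves of an edge determine a handlebody, so distinct handlebodies give subgraphs with no common edge.

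Each $\mathcal B(H_i)$ is connected. Indeed, every cut system of $H_i$ supports exactly one cycle representing $c$, and every vertex arises in this way. Two cut systems related by a handleslide lie in a triple of disjoint non-separating curves. The real cycles representing $c$ on this triple form a line, and the segment between the two vertices is a union of edges.

Suppose that $\Tcal$ is not a double, so that the $H_i$ are all distinct. Then $\gamma_{i-1}$ and $\gamma_i$ are joined by a path in $\mathcal B(H_i)$. They are also joined by a path in the union of the other three subgraphs. These two paths in a tree have no common edge, so $\gamma_{i-1}=\gamma_i$. Thus one curve compresses in all four handlebodies.
\end{proof}

\subsection{Sections over the homological flat}

Let $pq\neq0$. Define $\Phi\subset\Sg$ to be the flat consisting of the complex structures
\[ Jc_1=\lambda c_3,\qquad Jc_2=\mu c_4,\qquad \lambda,\mu>0. \]
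It is the subset $\R\times(z_2,z_4)$ of $\mathcal P$, and its four diagonal directions point to the $\xi_{L_i}$. A \emph{section} is a continuous map $\sigma\colon\Phi\to\hSg$ with $\pi\circ\sigma=\mathrm{id}$.

The set $\Phi\cap B_{L_i}$ is a half-plane, so a section maps it into $N_{H_i}$ for a unique handlebody $H_i$. Consecutive half-planes overlap. By Lemma~\ref{lem:overlap}, the tuple $\Tcal(\sigma)=(H_1,H_2,H_3,H_4)$ is a $(2,1)$-quadrisection with homology $\LL$.

\begin{proposition}\label{prop:sections}
A section exists if and only if $\LL$ is unobstructed. Any two sections give equivalent quadrisections.
\end{proposition}

\begin{proof}
Let $r$ be the splitting with $U=\langle u,v\rangle$. The form $\omega_U$ is invariant under the complex structure $(\lambda,\mu)$ exactly when
\[ P_{12}=\lambda\mu\,P_{34}\qquad\text{and}\qquad \mu\,P_{14}=\lambda\,P_{23}. \]
So $\Phi\cap\D_r$ is a single point if and only if $P_{12}P_{34}>0$ and $P_{14}P_{23}>0$. Otherwise it is empty, a vertical line, a horizontal line, or all of $\Phi$.

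Suppose that $\Phi\cap\D_r$ is a point. The two submanifolds are totally geodesic and have complementary dimensions, so they are transverse there. A small circle in $\Phi$ around the point is then a meridian of $\D_r$. It has no closed lift, so there is no section.

Now let $\LL$ be unobstructed. If $\Phi\subset\D_r$, the sections are the lifts to the components over $\D_r$, and $\Ical$ permutes them transitively. Otherwise $\Phi\cap\D$ is a union of disjoint lines, which we may take to be vertical after relabeling. For such a line $P_{12}P_{34}>0$, so its splitting splits neither $L_2$ nor $L_4$. By Lemma~\ref{lem:split}, the lines miss $B_{L_2}$ and $B_{L_4}$. Hence there are finitely many of them, and they cut $\Phi$ into strips.

Each open strip lifts, and a lift extends to the closed strip by completeness. Given the lift of one strip, we can translate a lift of the next strip by an element of $\Ical$ so that the two agree on the common line. This builds a section.

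Finally, take two sections. After applying an element of $\Ical$, they agree on the strip that contains $\Phi\cap B_{L_2}$. Suppose that they agree up to a line $\ell$, and let $\sigma(\ell)\subset\hD_s$. On the next strip they differ by some $\tau_s^k$. Since $\sigma(\ell)$ meets $N_{H_1}$ and $N_{H_3}$, Proposition~\ref{prop:horoball} shows that $s$ compresses in $H_1$ and $H_3$. Composing the second section with $\tau_s^{-k}$ beyond $\ell$ therefore changes its quadrisection by a twist of $H_4$. After finitely many such steps the sections agree.
\end{proof}

\subsection{Straightening the flat}

The flat $E$ may fold along the branch set, so it need not be a section. We remove the folds by twisting. For this we need to know how $\D$ meets $\mathcal P=\R\times\Hyp$. We keep the assumption $q\neq0$.

\begin{lemma}\label{lem:walls}
If $r$ splits both $L_1$ and $L_3$, then $\D_r\cap\mathcal P=\R\times m$ for a geodesic $m\subset\Hyp$. Otherwise $\D_r\cap\mathcal P$ is empty or equals $\{t\}\times w$, where $w$ is a geodesic or all of $\Hyp$. The sets $m$ and $w$ form a locally finite family, and each $m$ is disjoint from all other members of the family.
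\end{lemma}

\begin{proof}
Define an endomorphism $A$ of $L_1\otimes\R$ by $\omega_U(x,y)=Ax\cdot y$ for $x\in L_1$ and $y\in L_3$. A point $J\in\mathcal P$ preserves $\omega_U$ if and only if two conditions hold.

The first condition is that $A$ be self-adjoint for the norm of $J$. It depends only on the $\Hyp$ coordinate, and it defines a geodesic, the whole plane, or the empty set. The second is that $J$ carry the restriction of $\omega_U$ to $L_1$ to its restriction to $L_3$. It depends only on the $\R$ coordinate. It holds for at most one value unless both restrictions vanish. They vanish exactly when $r$ splits $L_1$ and $L_3$, and then $A$ is a projection of rank one.

If $\D_r\cap\mathcal P=\{t\}\times w$, then neither restriction vanishes, so Lemma~\ref{lem:split} confines $t$ to a fixed compact interval. The last statement now follows because the $\D_r$ are locally finite and disjoint.
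\end{proof}

We call the geodesics $m$ \emph{mirrors} and the sets $w$ \emph{barriers}.

\begin{proposition}\label{prop:straighten}
Let $\Tcal$ be a $(2,1)$-quadrisection with $q\neq0$. If $p=0$, then $\Tcal$ is equivalent to a double. If $p\neq0$, then $\Tcal$ is equivalent to $\Tcal(\sigma)$ for some section $\sigma$.
\end{proposition}

\begin{proof}
We may assume that $H_2\neq H_4$. Let $E$ be the flat of Proposition~\ref{prop:flat}. If $E\subset\hD_s$, then $\pi$ maps $E$ isometrically onto a flat in $\mathcal P$ whose boundary contains $\xi_{L_2}$ and $\xi_{L_4}$ as opposite points. So $p\neq0$, this flat is $\Phi$, and $E$ is the image of a section $\sigma$ with $\Tcal=\Tcal(\sigma)$.

Otherwise Proposition~\ref{prop:lines} applies. A horizontal line of $E$ in the branch set would project to a geodesic from $\xi_{L_2}$ to $\xi_{L_4}$. In that case $p\neq0$, and we may relabel the handlebodies cyclically. So we assume that $E$ meets the branch set in finitely many vertical lines.

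Every vertical line of $E$ now lies in the branch set or misses it. It therefore projects to a vertical line of $\mathcal P$ that lies in $\D$ or misses $\D$. So the image of $E$ in $\Hyp$ avoids all barriers, and lies in one component $\Omega$ of their complement. The set $\Omega$ is convex. The mirrors cut it into convex \emph{regions}, and the graph dual to this decomposition is a tree.

A \emph{tile} is the image of a continuous lift of $\R\times\overline R$ to $\hSg$, where $R$ is a region. Since $\R\times R$ is convex and misses $\D$, every lift of one of its points extends to a tile. The vertical lines of a tile are parallel to one another. Suppose that two tiles over the same region share the lift of a boundary mirror, and that this lift lies in $\hD_s$. Then they differ by an element of $\Ical$ that fixes a point of $\hD_s$, that is, by a power of $\tau_s$.

The strips of $E$ lie in a sequence of tiles $T_0,\dots,T_n$ with three properties:
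\begin{enumerate}
\item the vertical lines of every $T_j$ join $\xi_{H_1}$ to $\xi_{H_3}$;
\item $T_{j-1}$ and $T_j$ share the lift of a mirror $m_j$;
\item $T_0$ contains a ray to $\xi_{H_2}$, and $T_n$ contains a ray to $\xi_{H_4}$.
\end{enumerate}
Choose such a sequence with $n$ minimal, allowing $H_4$ to be changed by twists. Let $R_j$ be the region under $T_j$, and let $\hD_{s_j}$ contain the lift of $m_j$. By (1) and Proposition~\ref{prop:horoball}, the curve $s_j$ compresses in $H_1$ and $H_3$.

If $R_{j-1}=R_j$, then $T_j=\tau_{s_j}^kT_{j-1}$ for some $k$. Apply $\tau_{s_j}^{-k}$ to $T_j,\dots,T_n$ and to $H_4$. This is a twist, it preserves the three properties, and it lets us delete the repeated tile. If $m_j=m_{j+1}$, then $T_{j-1}$ and $T_{j+1}$ share a lifted mirror, and we can delete $T_j$. By minimality, neither situation occurs.

So $R_0,\dots,R_n$ is a path without backtracking in the dual tree. The set $G=\bigcup_j\overline R_j$ is closed and convex, and the tiles fit together into a continuous lift $\sigma$ of $\R\times G$. For each $i$, the set $(\R\times G)\cap B_{L_i}$ is convex, so $\sigma$ maps it into a single component of $\pi^{-1}(B_{L_i})$. By (1) and (3), this component is $N_{H_i}$.

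If $p=0$, then $L_2=L_4$, so $N_{H_2}=N_{H_4}$. Hence the twisted quadrisection has $H_2=H_4$. If $p\neq0$, then $G$ contains rays to $z_2$ and to $z_4$, and so it contains the geodesic joining them. The restriction of $\sigma$ to $\Phi$ is a section, and the twisted quadrisection is $\Tcal(\sigma)$.
\end{proof}

\section{Quadrisections with a small cross-section}\label{sec:small}

By Theorem~\ref{thm:main}, we can identify $X(\LL)$ from any one quadrisection with homology $\LL$. We now build such quadrisections when $q\leq2$, using the notation of Section~\ref{sec:examples}.

\begin{proposition}\label{prop:small}
If $p\neq0$ and $q\in\{1,2\}$, then $X(\LL)$ is standard.
\end{proposition}

\begin{proof}
Let $Q=V/L_1\cong\Z^2$. Choose a Lagrangian complement to $L_1$. Then $L_3\otimes\R$ is the graph of a symmetric rational matrix $S$. Modulo integer matrices, $S$ is the pullback to $Q$ of the linking form on $V/(L_1+L_3)$, and this class determines the pair $(L_1,L_3)$ up to a symplectic automorphism. Since $V/(L_1+L_3)$ has order $1$ or $4$, after a change of basis $S$ is one of
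\[ \text{(a) } 0,\qquad \text{(b) }\begin{pmatrix}\pm\frac14&0\\0&0\end{pmatrix},\qquad \text{(c) }\begin{pmatrix}\frac12&0\\0&\frac12\end{pmatrix},\qquad \text{(d) }\begin{pmatrix}0&\frac12\\\frac12&0\end{pmatrix}. \]

Call a Lagrangian $L$ \emph{admissible} if $V/(L+L_1)\cong V/(L+L_3)\cong\Z$. Both $L_2$ and $L_4$ are admissible. The image of an admissible $L$ in $Q$ is spanned by a primitive vector $w=(w_1,w_2)$. This vector determines $L$: the subgroup $L\cap L_1$ is the annihilator of $w$, and $L\cap L_3$ consists of the elements of $L_3$ that map to multiples of $w$. By Lemma~\ref{lem:numerics}, the image of $w$ in $V/(L_1+L_3)$ has order $q$. It is isotropic because $L$ is. So $w_1\equiv2\pmod 4$ in case (b), and $w_1,w_2$ are both odd in case (c).

\vspace{1em}
\textbf{Cases (a), (b), and (c)}: Put $H_1=H(x)$ and $H^*=H_T$. In cases (a) and (c), put $H_3=H(y)$ with $|x\cdot y|=q$. In case (b), put $H_3=\tau_y^+H_T$ with $|x\cdot y|=2$, and pass to the mirror image if the other sign is needed. In each case $H^*$ forms $S^1\times S^2$ with both $H_1$ and $H_3$.

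In case (b), the curve $x\times\{0\}$ compresses in $H_1$ and meets a product disk of $H_3$ once, so $H_1\cup H_3$ is stabilized. Its first homology has order $|x\cdot\tau_yx|=4$. Thus, in all three cases, $H_1\cup H_3$ is a connected sum of two genus one splittings. Their first homology groups have orders $(e_1,e_2)=(1,1)$, $(4,1)$, and $(2,2)$, respectively. So we may identify the Lagrangians of $H_1$ and $H_3$ with $L_1$ and $L_3$.

Take a meridian of $H_1$ in one summand and a meridian of $H_3$ in the other. The two resulting eyeglass twists, and their inverses, act on $Q$ by
\[ (w_1,w_2)\mapsto(w_1\pm e_1w_2,\,w_2),\qquad (w_1,w_2)\mapsto(w_1,\,w_2\pm e_2w_1). \]
By the Euclidean algorithm, these moves carry any admissible vector to $\pm(1,0)$, $\pm(2,1)$, or $\pm(1,1)$, respectively. So there are products $\phi$ and $\phi'$ of eyeglass twists such that $(H_1,\phi H^*,H_3,\phi'H^*)$ has homology $\LL$. By Lemma~\ref{lem:reglue}, its 4-manifold is that of the double $(H_1,H^*,H_3,H^*)$. It is standard by Lemma~\ref{lem:doubles}.

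\vspace{1em}
\textbf{Case (d)}: Put $H_1=H_T$ and $H_3=\eta^+H_T$. Then $Y_{13}$ is the double branched cover of the $(3,3)$ torus link, which is the quaternion manifold $S^3/Q_8$. Here $Q=H_1(T;\Z)$ and $H_1(Y_{13})=H_1(T;\Z/2)$. Every $H(x)$ forms $S^1\times S^2$ with both $H_1$ and $H_3$, and its vector is $w=[x]$. So every primitive vector is admissible, and this pair realizes case (d). Hence $\LL$ is the homology of $(H_1,H(x),H_3,H(\psi x))$ for some curve $x$ and some mapping class $\psi$ of $T$.

Since $\eta$ is central, $\psi\times\mathrm{id}$ preserves $H_1$ and $H_3$. So $X(\LL)$ is obtained from the double $(H_1,H(x),H_3,H(x))$ by regluing along the induced diffeomorphism of $Y_{13}$. The mapping class group of $S^3/Q_8$ is the symmetric group on three letters, and it acts faithfully on first homology \cite{Price,McC}. Therefore $X(\LL)$ depends only on the action of $\psi$ on $H_1(T;\Z/2)$.

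Every element of $\mathrm{SL}_2(\Z/2)$ lifts to a matrix in $\mathrm{SL}_2(\Z)$ with entries in $\{0,\pm1\}$. So we may change $\psi$ to arrange that $|x\cdot\psi x|\leq1$. If $x\cdot\psi x=0$, the new quadrisection is a double. If $|x\cdot\psi x|=1$, it has $p=1$, and case (a) applies after relabeling.
\end{proof}

\end{document}
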